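\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Mot}{\mathsf{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
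\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Milnor $K$-theory modulo $2$ over biquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a biquadratic extension in characteristic different from $2$. The Galois module $K^\times/K^{\times2}$ is known to be a direct sum of indecomposables of nine types, with multiplicities governed by a subspace of $\Br(F)$. We prove that the same nine types suffice for $K^M_n(K)/2\simeq H^n(K,\F)$ in every degree $n$, with no hypothesis on $F$, and we compute all nine multiplicities. For $n\geq2$ the multiplicities of the eight nontrivial types can be prescribed to be any finite values. The main new ingredient is an extension to all degrees of the Elman--Lam norm principle for quaternion algebras.
\end{abstract}

\maketitle
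\parskip=6pt plus 2pt minus 2pt

\section{Introduction}

\subsection{Motivation}

For a field $E$ with $\operatorname{char}(E)\neq2$, write $k_nE=K_n^M(E)/2$ for Milnor $K$-theory modulo $2$. By Voevodsky's theorem \cite{V} this is the Galois cohomology group $H^n(E,\F)$. When $K/F$ is Galois with group $G$, each $k_nK$ is an $\F[G]$-module, and any restriction on these modules is a restriction on absolute Galois groups.

For cyclic groups of prime order, Min\'a\v{c} and Swallow \cite{MS} found the module structure in degree $1$, and Lemire, Min\'a\v{c} and Swallow \cite{LMS} found it in all degrees. Larger cyclic groups are treated in \cite{MSS,LMSS}. The Klein $4$-group is the smallest group with infinitely many indecomposable modules. For this group, Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} showed that at most nine indecomposables appear in $k_1K=K^\times/K^{\times2}$. Together with Nguyen and T\^an \cite{CMNSST}, they then expressed the multiplicities through a subspace $\cS\subseteq\Br(F)$ spanned by three quaternion algebras and one further invariant $\varepsilon\in\{0,1\}$.

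In higher degrees, biquadratic extensions are understood through the exact sequences of Kahn \cite{Kahn} and Merkurjev--Tignol \cite{MT}, proved in general by Positselski \cite{Pos}. These describe the layers of a filtration of $k_nK$, but they leave open how the layers are glued together. To our knowledge, even the finiteness of the list of summand types has not been established for any $n\geq2$. In this paper we determine the module $k_nK$ for every $n$.

\subsection{Statement of main results}

Throughout, $\operatorname{char}(F)\ne2$ and $K=F(\sqrt{a_1},\sqrt{a_2})$ has degree $4$ over $F$, with Galois group $G$. Put $a_3=a_1a_2$, $\sqrt{a_3}=\sqrt{a_1}\sqrt{a_2}$ and $K_i=F(\sqrt{a_i})$. Let $\tau_i$ generate $H_i=\Gal(K/K_i)$, and set $\partial_i=1+\tau_i\in\F[G]$. The letters $i,j,l$ always denote $1,2,3$ in some order. All modules are written additively.

For $r\geq1$, the module $\Omega^r$ has basis $u_0,\dots,u_r,v_1,\dots,v_r$, where the $v_s$ are fixed, $\partial_2u_{s-1}=v_s=\partial_1u_s$, and $\partial_1u_0=\partial_2u_r=0$. The module $\Omega^{-r}$ has basis $u_1,\dots,u_r,v_0,\dots,v_r$, where the $v_s$ are fixed, $\partial_1u_s=v_{s-1}$ and $\partial_2u_s=v_s$.

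\begin{theorem}\label{th:types}
For every $n\geq1$, the $\F[G]$-module $k_nK$ is a direct sum of copies of
\[
\F[G],\quad \F[G/H_1],\quad \F[G/H_2],\quad \F[G/H_3],\quad \F,\quad \Omega^{1},\quad\Omega^{2},\quad \Omega^{-1},\quad\Omega^{-2}.
\]
\end{theorem}

To state the multiplicities, fix $n\geq 1$. Let $x_i=\{a_i\}$ and $\rho=\{-1\}$ in $k_1F$, so that $x_1+x_2+x_3=0$ and $x_i^2=\rho x_i$. We identify $k_mE$ with the $2$-torsion of $H^m(E,\Q_2/\Z_2(m-1))$, and we put
\[
\Br^n(K/F)=\ker\bigl(H^n(F,\Q_2/\Z_2(n-1))\to H^n(K,\Q_2/\Z_2(n-1))\bigr).
\]
For $n=2$ this is the relative Brauer group. Multiplication by $\{-1\}$ gives maps $\Br^n(K/F)\to k_{n+1}F$ and $k_{n-1}F\to K_n^M(F)$. The decomposition is controlled by the two spaces
\begin{align*}
\cS&=x_1x_2\,k_{n-1}F+\{-1\}\Br^n(K/F)\ \subseteq\ k_{n+1}F,\\
\cR&=\{z\in k_{n-1}F:\ x_1x_2z=0\text{ and }\{-1\}z\in N_{K/F}K_n^M(K)\}.
\end{align*}
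We also use the following subspaces of $k_nF$:
\begin{gather*}
I=x_1k_{n-1}F+x_2k_{n-1}F,\qquad T=\{f:x_1f=x_2f=0\},\qquad A=T+I,\\
B_i=\{f:x_if\in\cS\},\qquad V=B_1\cap B_2,\qquad W_i=B_i\cap(B_j+B_l),\\
T_i=T\cap x_jk_{n-1}F\cap x_lk_{n-1}F,\qquad T_0=x_1k_{n-1}F\cap x_2k_{n-1}F\cap x_3k_{n-1}F.
\end{gather*}
The ring $k_*F$ provides approximations to $\cS$ and $\cR$, namely
\[
\cS'=x_1I+x_2I,\qquad \cR'=\{z\in k_{n-1}F: x_1z,x_2z\in T\}.
\]
The identity $x_i^2=\rho x_i$ gives $\cS'\subseteq\cS$ and $\cR\subseteq\cR'$. Finally, put $\cR_i=\{z\in\cR':x_iz=0\}$ and
\[
Z=\{(f,g)\in(k_nF)^{\oplus2}:x_1f=x_2g\},\qquad \Delta=\{(x_2z,x_1z):z\in k_{n-1}F\}.
\]
Dimensions and multiplicities below are cardinal numbers.

\begin{theorem}\label{th:mult}
The multiplicities of the summands of $k_nK$ are
\begin{align*}
\mult(\F[G])&=\dim A/I,\\
\mult(\Omega^1)&=\dim V/A,\\
\mult(\Omega^2)&=\dim W_1/V,\\
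\mult(\F[G/H_i])&=\dim B_i/W_i+\dim T_i/T_0,\\
\mult(\Omega^{-1})&=\dim\,(T\cap I)/(x_1\cR+x_2\cR),\\
\mult(\Omega^{-2})&=\dim \cR/(\cR_1+\cR_2+\cR_3),\\
\mult(\F)&=\dim E_0+\dim E_1+\dim E_2,
\end{align*}
where
\begin{gather*}
E_0=2\cdot\frac{K_n^M(F)}{N_{K/F}K_n^M(K)+\{-1\}\cR'},\qquad
E_1=\frac{Z\cap I^{\oplus2}}{\Delta+(T\cap I)^{\oplus2}},\\
E_2=\{2\alpha:\alpha\in\Br^n(K/F),\ \{-1\}\alpha\in\cS'\}.
\end{gather*}
\end{theorem}

For $n=1$ we have $\cS=\langle(a_1,a_1),(a_1,a_2),(a_2,a_2)\rangle$ and $T_i=0$, and the first four formulas become those of \cite[Th.~1]{CMNSST}. When in addition $\cS=0$, the choice between $\Omega^{-2}$ and $\Omega^{-1}\oplus\Omega^{-1}$, made there by $\varepsilon$, comes down to whether $-1$ is a norm from $K$. In any degree, if $-1$ is a norm from $K$, then the module depends only on the ring $k_*F$ and the classes $x_1,x_2$ (Corollary \ref{cor:ring}). In general both inclusions $\cS'\subseteq\cS$ and $\cR\subseteq\cR'$ can be strict (Examples \ref{ex:R} and \ref{ex:S}).

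Both theorems rest on the following norm principle, which supplies the gluing information missing from the known exact sequences.

\begin{theorem}\label{th:norm}
Let $L/F$ be a quadratic extension, let $\lambda=\{b,c\}\in k_2F$ be a symbol, and let $\zeta\in k_mL$ with $m\geq0$. If $\lambda\cdot N_{L/F}(\zeta)=0$, then $\lambda\zeta=\lambda f_L$ for some $f\in k_mF$.
\end{theorem}

For $m=1$ this is the norm principle of Elman and Lam \cite{EL} for $2$-fold Pfister forms. Our proof applies the methods of \cite{V,OVV} to the Weil restriction of a conic.

The last result shows that the list in Theorem \ref{th:types} is sharp in each degree $n\geq2$. It also shows that the bounds $\mult(\Omega^{-1})\leq2$ and $\mult(\Omega^{-2})\le1$, which make these summands ``exceptional'' in \cite{CMNSST}, are special to degree $1$.

\begin{theorem}\label{th:real}
Let $n\geq2$, and let $Y$ be any finite direct sum of modules from Theorem \ref{th:types}, containing $s$ copies of $\Omega^2$. Then there is a biquadratic extension $K/F$ with $k_nK\simeq Y\oplus\F^{\,2ns}$.
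\end{theorem}

We do not determine the least number of trivial summands that must accompany $\Omega^2$.

\subsection{Outline of paper}

Theorem \ref{th:norm} is proved in Section \ref{sec:norm}. Section \ref{sec:modules} gives a criterion for an abstract module to be a sum of the nine types. In Section \ref{sec:S} we relate $\cS$ to the solvability of equations in $k_nK$. In Section \ref{sec:R} we do the same for $\cR$ and complete the proofs of Theorems \ref{th:types} and \ref{th:mult}. Section \ref{sec:real} contains the proof of Theorem \ref{th:real} and two examples.

\section{A norm principle for quaternion symbols}\label{sec:norm}

In proving Theorem \ref{th:norm} we may assume $\lambda_L\neq0$. We may also assume $\operatorname{char}(F)=0$. Indeed, otherwise choose a complete discretely valued field $F'$ of characteristic $0$ with residue field $F$, and lift $L$, $\lambda$ and $\zeta$ to their unramified counterparts. The hypothesis holds over $F'$, and the conclusion descends to $F$ under the specialization maps attached to a uniformizer of $F'$.

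Let $C$ be the conic of $\lambda$, and let $X$ be the Weil restriction of $C_L$ to $F$. This is a smooth projective surface with $X_L=C_L\times C_L$. We work in the unbounded category of effective motivic complexes with coefficients in $\F$. We write $\Mot(U)$ for the motive of $U$, and $H^{p,q}(D)=\Hom(D,\F(q)[p])$. Let $\cX$ denote the \v{C}ech simplicial scheme of $X$, and also its motive. The object $\cX_L$ may be viewed over $L$ or over $F$. Over $L$ it is equivalent to the \v{C}ech simplicial scheme of $C_L$, since $C_L$ and $X_L$ map to each other.

We use the following known facts.
\begin{enumerate}
\item[(V1)] We have $H^{q,q}(\cX)=k_qF$. Multiplication by the nonzero class in $H^{0,1}(\Spec F)$ identifies $H^{q+1,q}(\cX)$ with the kernel of $k_{q+1}F\to k_{q+1}F(X)$. The same holds over $L$. See \cite[\S2]{OVV}.
\item[(V2)] If $U$ is smooth and $p>q+\dim U$, then $H^{p,q}(U)=0$. See \cite{MVW}.
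\item[(V3)] If $D\otimes\cX\simeq D$, then $\Hom(D,D'\otimes\cX)=\Hom(D,D')$ for all $D'$. In particular $\Hom(D(1),\cX[r])=0$ for all $r$. Similarly, the morphisms $\cX_L\to\cX_L(q)[p]$ over $L$ are the multiplications by classes in $H^{p,q}(\cX_L)$. See \cite{Vsimp}.
\item[(V4)] Over $L$ there is a distinguished triangle
\[
\cX_L(1)[2]\to\Mot(C_L)\to\cX_L\xrightarrow{\ \mu\ }\cX_L(1)[3],
\]
whose first arrow is induced by the fundamental class. See \cite[\S4]{V}.
\item[(V5)] The Milnor operations $Q_0$ and $Q_1$, of bidegrees $(1,0)$ and $(3,1)$, are $k_*L$-linear on $H^{*,*}(\cX_L)$. The operation $Q_0$ is injective on $H^{q+1,q}(\cX_L)$, and $Q_1$ is injective on $H^{q+2,q}(\cX_L)$. This follows from the vanishing of Margolis homology for the cone of $\cX_L\to\Spec L$, whose reduced cohomology is zero for $p\leq q+1$. See \cite[\S3]{V} and \cite[\S2]{OVV}.
\end{enumerate}
The operations $Q_0$ and $Q_1$ also commute with $N_{L/F}:H^{*,*}(\cX_L)\to H^{*,*}(\cX)$. This is because they are bistable, while the transfer along the finite \'etale map $\Spec L\to\Spec F$ is induced by a morphism in the stable motivic homotopy category, namely the dual of that map.

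The next lemma is a case of Vishik's description of the motive of a quadric \cite{Vishik}. We include a proof.

\begin{lemma}\label{le:tower}
Over $F$ there are distinguished triangles
\[
P\to\Mot(X)\to\cX\to P[1],\qquad \cX(2)[4]\to P\to\cX_L(1)[2]\to\cX(2)[5].
\]
\end{lemma}

\begin{proof}
Define $P$ by the first triangle. By (V3), the map $\cX(2)[4]\to\Mot(X)$ given by the fundamental class lifts uniquely to $P$. Let $P'$ be the cone of this lift.

Over $L$, the fundamental class of the second factor of $C_L\times C_L$ gives a map $\Mot(C_L)(1)[2]\to\Mot(X_L)$, which also lifts uniquely to $P_L$. Its composite with $\cX_L(2)[4]\to\Mot(C_L)(1)[2]$ is the fundamental class of $X_L$, and so vanishes in $P'_L$. By (V4) we obtain a map $\cX_L(1)[2]\to P'_L$ over $L$. By adjunction this gives $\phi:\cX_L(1)[2]\to P'$ over $F$. We must show that the cone $D$ of $\phi$ is zero.

Let $E/F$ be a field extension with $X(E)\neq\emptyset$. Then $\cX_E=\F$, and $X_E$ is the Weil restriction of $\mathbb{P}^1$ from $L\otimes E$. Its decomposition into a point, $\mathbb{A}^1_{L\otimes E}$ and $\mathbb{A}^2_E$ gives
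\[
\Mot(X_E)=\F\oplus\Mot(\Spec L\otimes E)(1)[2]\oplus\F(2)[4].
\]
Thus $\phi_E$ is a twist of a morphism of Artin motives, and its invertibility can be tested over $\overline E$. There it sends the two copies of $\F(1)[2]$ to the classes of the two rulings. Hence $D_E=0$.

The cohomology sheaves of $D(2)$ are homotopy invariant sheaves with transfers. They vanish at the generic points of every smooth $X$-scheme, and therefore on every such scheme. By duality, for every smooth $U$ and every $r$,
\[
\Hom(\Mot(U),D\otimes\Mot(X)[r])=\Hom(\Mot(U\times X),D(2)[r+4])=0.
\]
So $D\otimes\Mot(X)=0$. Since $\cX$ is built from the motives $\Mot(X)^{\otimes r}$ with $r\geq1$, we conclude that $D\simeq D\otimes\cX=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:norm}]
By (V2) and (V4), $H^{3,1}(\cX_L)$ is spanned by $\mu$ and $H^{6,2}(\cX_L)$ is spanned by $\mu^2$. Let $\delta\in H^{2,1}(\cX_L)$ be the nonzero class corresponding to $\lambda_L$ under (V1). Then (V5) forces $Q_0\delta=\mu$ and $Q_1\mu=\mu^2$.

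The class $N_{L/F}(\delta\zeta)\in H^{m+2,m+1}(\cX)$ corresponds under (V1) to $\lambda N_{L/F}(\zeta)$, so it is zero. Applying $Q_1Q_0$ gives
\begin{equation}\label{eq:musquare}
N_{L/F}(\mu^2\zeta)=0\quad\text{in }H^{m+6,m+2}(\cX).
\end{equation}

Lemma \ref{le:tower} provides morphisms $\cX\to P[1]\to\cX_L(1)[3]$ and $\cX_L(1)[2]\to\cX(2)[5]$. The forgetful functor from $L$ to $F$ is adjoint to base change on both sides. By (V3), these two morphisms therefore act on cohomology by $y\mapsto N_{L/F}(e_1y)$ and $f\mapsto e_2f_L$, for some $e_1,e_2\in H^{3,1}(\cX_L)=\{0,\mu\}$.

View $\mu\zeta$ as an element of $H^{m+5,m+2}(\cX_L(1)[2])$. By (V2) we have $H^{m+5,m+2}(X)=0$, so $H^{m+5,m+2}(P)$ injects into $H^{m+6,m+2}(\cX)$. The image of $\mu\zeta$ in the latter group is $N_{L/F}(e_1\mu\zeta)$, which vanishes by \eqref{eq:musquare}. Hence $\mu\zeta$ pulls back to zero on $P$. The second triangle now gives $\mu\zeta=e_2f_L$ for some $f\in H^{m,m}(\cX)=k_mF$. Taking $f=0$ if $e_2=0$, we have $\mu(\zeta-f_L)=0$ in either case. By (V5) this implies $\delta(\zeta-f_L)=0$, and so $\lambda(\zeta-f_L)=0$.
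\end{proof}

\section{Recognizing the nine summand types}\label{sec:modules}

Let $\nu=\partial_1\partial_2=\partial_1+\partial_2+\partial_3$ be the norm element of $\F[G]$. For any $\F[G]$-module $M$, put
\[
M_\nu=\{\xi\in M:\nu\xi=0\},\qquad M^\flat=M^{H_1}+M^{H_2}+M^{H_3},\qquad \sU=M_\nu/M^\flat.
\]
The operators $\partial_j$ and $\partial_l$ agree on $M^{H_i}$, and we define subspaces of $M^G$ by
\[
\sB_i=\partial_jM^{H_i},\qquad \sB=\sB_1+\sB_2+\sB_3,\qquad \sV=\sB_1\cap\sB_2,\qquad \sW_i=\sB_i\cap(\sB_j+\sB_l).
\]
Note that $\sB=\partial_1M^\flat+\partial_2M^\flat$. Let
\[
\sQ=\{(\bar\xi,\bar\eta)\in\sU^{\oplus2}:\partial_1\xi+\partial_2\eta\in\sB\}.
\]
Every element of $\sQ$ has representatives with $\partial_1\xi=\partial_2\eta$. Define $\pi:\sQ^{\oplus2}\to\sU$ by $\pi((\bar\xi,\bar\eta),(\bar\xi',\bar\eta'))=\bar\xi+\bar\eta'$.

\begin{proposition}\label{prop:criterion}
If $\pi$ is injective, then $M$ is a direct sum of copies of the nine modules in Theorem \ref{th:types}. The multiplicity of each is the dimension of the space listed next to it:
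\begin{gather*}
\F[G]:\ \nu M,\qquad \Omega^1:\ \sV/\nu M,\qquad \Omega^2:\ \sW_1/\sV,\qquad \F[G/H_i]:\ \sB_i/\sW_i,\\
\Omega^{-1}:\ \coker\pi,\qquad \Omega^{-2}:\ \sQ,\qquad \F:\ M^G/(\partial_1M_\nu+\partial_2M_\nu).
\end{gather*}
\end{proposition}

\begin{proof}
Preimages under $\nu$ of a basis of $\nu M$ generate a free submodule. This submodule is injective, so it has a complement, and the complement is killed by $\nu$. All the spaces above are compatible with direct sums. For a free module, $\sU$ and all the listed spaces except the first are zero. We may therefore assume $\nu M=0$.

Now $(\partial_1,\partial_2)$ identifies $M/M^G$ with a subspace $D\subseteq(M^G)^{\oplus2}$. An element $b\in M^G$ lies in $\sB_1$, $\sB_2$ or $\sB_3$ exactly when $(0,b)$, $(b,0)$ or $(b,b)$, respectively, lies in $D$. Hence any two of the $\sB_i$ intersect in $\sV$.

We first treat $M^\flat$, following \cite[\S3]{CMSS}. The kernel of the sum map $\bigoplus_i\sB_i/\sV\to\sB/\sV$ projects isomorphically onto each $\sW_i/\sV$. Choose a basis of this kernel and lift it to triples $(b_1,b_2,b_1+b_2)\in\sB_1\times\sB_2\times\sB_3$. Choose also a basis of $\sV$, and a basis of a complement to $\sW_i$ in $\sB_i$ for each $i$. These bases, together with all the $b_1$ and $b_2$, form a basis of $\sB$. They give the following submodules.
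\begin{itemize}
\item For a basis vector $v$ of $\sV$, preimages of $(0,v),(v,0)\in D$ generate a copy of $\Omega^1$.
\item For a triple, preimages of $(0,b_1),(b_1,b_2),(b_2,0)\in D$ generate a copy of $\Omega^2$.
\item A basis vector of the $i$th complement is $\partial_j\gamma$ with $\gamma\in M^{H_i}$, and $\gamma$ generates a copy of $\F[G/H_i]$.
\end{itemize}
The chosen elements of $D$ are independent and span the image of every $M^{H_i}$. So the chosen generators form a basis of $M^\flat/M^G$.

Next represent a basis of $\sQ$ by pairs $(\xi,\eta)$ with $\partial_1\xi=\partial_2\eta$, and a basis of $\coker\pi$ by elements $\omega\in M$. Since $\pi$ is injective, all the $\xi$, $\eta$ and $\omega$ together form a basis of $\sU$. The map $\sU^{\oplus2}\to M^G/\sB$ induced by $\partial_1$ and $\partial_2$ has kernel $\sQ$. Therefore all the elements
\[
\partial_2\xi,\quad\partial_1\xi=\partial_2\eta,\quad\partial_1\eta,\quad\partial_1\omega,\quad\partial_2\omega
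\]
form a basis of $(\partial_1M+\partial_2M)/\sB$. Each pair $(\xi,\eta)$ thus generates a copy of $\Omega^{-2}$, and each $\omega$ a copy of $\Omega^{-1}$. Finally, choose a basis for a complement to $\partial_1M+\partial_2M$ in $M^G$. The bases of all these submodules combine to a basis of $M$.
\end{proof}

\section{The unexceptional summands and $\cS$}\label{sec:S}

From now on $M=k_nK$. We write $N=N_{K/F}$ and $N_i=N_{K_i/F}$. We omit restriction maps when the meaning is clear, but we write $[f]$ for the image in $M$ of $f\in k_nF$. Put $M_0=[k_nF]$ and $M_1=\ker(N:M\to k_nF)$.

For a quadratic extension $E'=E(\sqrt a)$ we use without comment the exact sequence \cite{Arason}
\[
\cdots\to k_mE\to k_mE'\xrightarrow{N_{E'/E}}k_mE\xrightarrow{\{a\}}k_{m+1}E\to k_{m+1}E'\to\cdots.
\]
We also need the following part of the biquadratic exact sequences.

\begin{proposition}[{\cite[\S6]{Pos}; cf.\ \cite{Kahn,MT}}]\label{prop:KMT}
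For each $m\geq0$ the sequence
\[
\bigoplus_{i=1}^3k_mK_i\longrightarrow (k_mF)^{\oplus2}\longrightarrow k_{m+1}F\longrightarrow k_{m+1}K
\]
is exact, where the maps are $(\zeta_i)\mapsto(N_1\zeta_1+N_3\zeta_3,\,N_2\zeta_2+N_3\zeta_3)$, then $(f,g)\mapsto x_1f+x_2g$, then restriction.
\end{proposition}

In particular $M_0\simeq k_nF/I$. Define maps from $M$ and from $(k_nF)^{\oplus2}$ to $\bigoplus_ik_nK_i$ by
\[
\Phi(\gamma)=(N_{K/K_1}\gamma,\,N_{K/K_2}\gamma,\,N_{K/K_3}\gamma),\qquad \Psi(f,g)=(g,\,f,\,f+g).
\]
For $\zeta_i\in k_nK_i$ and $\xi,\eta\in M$ we have
\begin{align}
\Phi(\zeta_1+\zeta_2+\zeta_3)&=\Psi(N_1\zeta_1+N_3\zeta_3,\,N_2\zeta_2+N_3\zeta_3),\label{eq:Phi1}\\
\Phi(\partial_1\xi+\partial_2\eta)&=\Psi(N\xi,N\eta).\label{eq:Phi2}
\end{align}
If $\Phi(\gamma)=\Psi(f,g)$, then $\partial_2\gamma=[f]$ and $\partial_1\gamma=[g]$. The next lemma collects known consequences of Proposition \ref{prop:KMT}.

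\begin{lemma}\label{le:basic}
Let $m\geq0$.
\begin{enumerate}
\item[(a)] If $w\in x_jk_mF\cap x_lk_mF$, then $w=x_jh=x_lh$ for some $h$ with $x_ih=0$.
\item[(b)] If $\zeta\in k_mK_i$ and $x_jN_i\zeta=0$, then $\zeta=f+N_{K/K_i}\xi$ for some $f\in k_mF$ and $\xi\in k_mK$.
\item[(c)] $N(k_mK)=\{f\in k_mF:x_1f=x_2f=0\}$. In particular $N(M)=T$.
\item[(d)] $M_1$ is the sum of the images of the $k_nK_i$, and $\Phi(M_1)=\Psi(Z)$.
\item[(e)] $\ker\Phi=M_0$ and $\ker\Psi=\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry take $i=3$ and $w=x_1f=x_2g$. Then $(f,g)$ is the image of some $(\zeta_1,\zeta_2,\zeta_3)$, and $h=N_3\zeta_3$ works.

(b) The class $x_j\zeta$ has norm zero, so it is the restriction of some $w\in k_{m+1}F$. Since $w$ vanishes over $K$, we can write $w=x_if'+x_jf$. Then $x_j(\zeta-f)=0$ over $K_i$, so $\zeta-f$ is a norm from $K$.

(c) Norms are killed by $x_1$ and $x_2$. Conversely, if $x_1f=x_2f=0$, write $f=N_1\zeta$ and apply (b).

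(d) The images of the $k_nK_i$ lie in $M_1$. If $N\gamma=0$, then $N_{K/K_1}\gamma$ is the restriction of some $g\in k_nF$. Since $x_2g$ vanishes over $K_1$, we have $(f,g)\in Z$ for some $f$, and hence $g=N_2\zeta_2+N_3\zeta_3$. Now $\gamma-\zeta_2-\zeta_3$ is killed by $N_{K/K_1}$, so it comes from $K_1$. The second claim follows from \eqref{eq:Phi1}.

(e) Clearly $\Phi(M_0)=0$ and $\Psi(\Delta)=0$. If $\Phi(\gamma)=0$, then $\gamma$ comes from some $\zeta\in k_nK_1$, and $N_1\zeta$ vanishes over $K_2$ and $K_3$. By (a), $N_1\zeta=x_2N_1\eta$ for some $\eta\in k_{n-1}K_1$. So $\zeta-x_2\eta$ comes from $F$, and its image in $M$ is $\gamma$.

If $\Psi(f,g)=0$, write $g=x_1z_1$, $f=x_2z_2$ and $f+g=x_3z_3$. Then $x_1(z_1+z_3)=x_2(z_2+z_3)$, and by (a) this class is $x_1h=x_2h$ for some $h$. With $z=z_3+h$ we get $(f,g)=(x_2z,x_1z)$.
\end{proof}

Part (a) shows that $T_i=x_j\cR_i$ and that $T_0\subseteq T_i$. The following lemma is the only place where Theorem \ref{th:norm} is used.

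\begin{lemma}\label{le:key}
We have $N(M^{H_i})=T_i$.
\end{lemma}

\begin{proof}
An element $\xi\in M$ is fixed by $H_i$ exactly when $N_{K/K_i}\xi=x_j\zeta$ for some $\zeta\in k_{n-1}K_i$. In that case $N\xi=x_jN_i\zeta=x_lN_i\zeta$ lies in $T_i$.

Conversely, take $x_jz\in T_i$ with $z\in\cR_i$, and write $z=N_i\zeta$. Then $x_j^2N_i\zeta=0$. By Theorem \ref{th:norm} with $\lambda=x_j^2$, we can change $\zeta$ by a class from $F$ so that $x_j^2\zeta=0$. This does not change $N_i\zeta$. Now $x_j\zeta=N_{K/K_i}\xi$ for some $\xi\in M$. This $\xi$ is fixed by $H_i$ and has norm $x_jz$.
\end{proof}

We now extend \cite[Prop.~2.1]{CMNSST} to all degrees.

\begin{proposition}\label{prop:solve}
Let $f,g,w\in k_nF$. There exists $\gamma\in M$ with
\[
\partial_2\gamma=[f],\qquad\partial_1\gamma=[g],\qquad N\gamma=w
\]
if and only if there exists $\alpha\in\Br^n(K/F)$ with $w=2\alpha$ and $x_1f+x_2g\in\{-1\}\alpha+\cS'$. In particular, the first two equations have a common solution if and only if $x_1f+x_2g\in\cS$.
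\end{proposition}

\begin{proof}
\emph{Step 1: the case $w=0$.} By Lemma \ref{le:basic}(d), a solution $\gamma\in M_1$ exists exactly when $(f,g)\in Z+I^{\oplus2}$. This is equivalent to $x_1f+x_2g\in\cS'$.

\emph{Step 2: if a solution exists, then $w\in2\Br^n(K/F)$.} For each $i$, choose $j\in\{1,2\}$ with $j\neq i$. The restriction of $w$ to $K_i$ is $N_{K/K_i}(\partial_j\gamma)=0$. Thus $w\in T_0$, and by Lemma \ref{le:basic}(a) we have $w=N_1(x_2\zeta)$ for some $\zeta\in k_{n-1}K_1$. The class $x_2\zeta$ is fixed by $\Gal(K_1/F)$, because $w$ vanishes over $K_1$.

Let $\Lambda=\Q_2/\Z_2(n-1)$, and let $\Lambda'$ be its twist by the character of $K_1/F$. Inducing from $K_1$ to $F$ gives exact sequences
\[
0\to\Lambda\to\Ind\Lambda\to\Lambda'\to0,\qquad0\to\Lambda'\to\Ind\Lambda\to\Lambda\to0,
\]
and the composite $\Ind\Lambda\to\Lambda'\to\Ind\Lambda$ is $1-\tau_2$. The group $H^{n-1}(F,\Lambda)=K^M_{n-1}(F)\otimes\Q_2/\Z_2$ is divisible, so the norm from $K_1$ maps onto it. By the second sequence, $H^n(F,\Lambda')\to H^n(K_1,\Lambda)$ is injective. By the first, every fixed class in $H^n(K_1,\Lambda)$ comes from $F$. So $x_2\zeta$ is the restriction of some $\alpha$. Then $\alpha\in\Br^n(K/F)$ and $2\alpha=N_1(x_2\zeta)=w$.

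\emph{Step 3: a solution attached to each $\alpha\in\Br^n(K/F)$.} The restriction of $\alpha$ to $K_i$ is split by $K$. It is therefore $2$-torsion and equal to $x_j\zeta_i$ for some $\zeta_i\in k_{n-1}K_i$. Put $z_i=N_i\zeta_i$. Then $x_iz_i=0$ and $x_jz_i=2\alpha$. It follows that $z_1+z_2+z_3$ is killed by $x_1$ and $x_2$, and so is a norm from $K$ by Lemma \ref{le:basic}(c). Changing $\zeta_1$ by a norm from $K$ does not affect $x_2\zeta_1$, so we may assume $z_1+z_2+z_3=0$.

Let $s_i=\{\sqrt{a_i}\}\in k_1K_i$, and define
\[
\gamma_\alpha=s_2\zeta_1+s_3\zeta_2+s_1\zeta_3\in M,\qquad h_i=N_i(s_i\zeta_i)\in k_nF.
\]
Over $K$ we have $s_1+s_2+s_3=0$, $\tau_js_i=s_i+\rho$ and $\tau_j\zeta_i=\zeta_i+z_i$. Hence $[h_i]=s_iz_i+\rho\zeta_i+\rho z_i$ and $s_3z_2+s_1z_3=s_1z_1+s_2z_2$. This gives
\[
\partial_1\gamma_\alpha=\rho\zeta_1+(\rho\zeta_2+s_3z_2+\rho z_2)+s_1z_3=[g_\alpha],\qquad\text{where } g_\alpha=h_1+h_2+\rho z_1.
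\]
By cyclic symmetry, $\partial_2\gamma_\alpha=[f_\alpha]$ with $f_\alpha=h_2+h_3+\rho z_2$. Since $N(s_j\zeta_i)=(x_j+\rho)z_i=2\alpha+\rho z_i$, we have $N\gamma_\alpha=2\alpha$. By the projection formula, $x_jh_i=N_i(\{\sqrt{a_i}\}\alpha)=\{-a_i\}\alpha$. These classes are $2$-torsion, so
\[
x_1f_\alpha+x_2g_\alpha=x_2h_1+x_3h_2+x_1h_3=(\{-a_1\}+\{-a_2\}-\{-a_3\})\alpha=\{-1\}\alpha.
\]

To finish, Step 2 lets us assume that $w\in2\Br^n(K/F)$. For any $\alpha$ with $w=2\alpha$, an element $\gamma$ solves the system for $(f,g,w)$ exactly when $\gamma-\gamma_\alpha$ solves it for $(f-f_\alpha,g-g_\alpha,0)$. Now apply Step 1. The last assertion follows because $\cS=\cS'+\{-1\}\Br^n(K/F)$.
\end{proof}

Steps 2 and 3 also show that $T_0=2\Br^n(K/F)$.

Let $\cN=\sum_iN_i(k_nK_i)\subseteq k_nF$. By Lemma \ref{le:basic}(d) we have $\partial_1M_1+\partial_2M_1=[\cN]$, and this space contains $\partial_3M_1$. Since $N_i(\{\sqrt{a_i}\}z)=(x_i+\rho)z$, the space $\cN$ contains both $I$ and $\rho\,k_{n-1}F$.

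\begin{proposition}\label{prop:unexceptional}
For $M=k_nK$ we have $\nu M=[A]$, $\sV=[V]$, $\sW_i=[W_i]$ and
\[
\dim\sB_i/\sW_i=\dim B_i/W_i+\dim T_i/T_0.
\]
Moreover $\sB\cap M_0=[\cN]$.
\end{proposition}

\begin{proof}
Lemma \ref{le:basic}(c) gives $\nu M=[T]=[A]$. Proposition \ref{prop:solve}, applied to the pairs $(f,0)$, $(0,f)$ and $(f,f)$, gives $\sB_i\cap M_0=[B_i]$.

Let $b=\partial_j\gamma=\partial_l\gamma$ with $\gamma\in M^{H_i}$. The $j$th and $l$th coordinates of $\Phi(b)$ vanish, and the $i$th is the restriction of $N\gamma$ to $K_i$. By Lemmas \ref{le:basic}(e) and \ref{le:key} we get $\sB_i/[B_i]\simeq T_i/T_0$. We also see that if $b_i\in\sB_i$ and $b_1+b_2+b_3\in M_0$, then each $b_i$ lies in $M_0$. Since each $B_i$ contains $I$, this gives $\sV=[V]$, $\sW_i=[W_i]$ and the dimension formula.

Clearly $[\cN]\subseteq\sB\cap M_0$. For the reverse inclusion, the previous paragraph reduces us to $b=\partial_j\gamma\in M_0$ with $\gamma\in M^{H_i}$. Then $N\gamma\in T_0\subseteq T_j$, so $\gamma\in M^{H_j}+M_1$ by Lemma \ref{le:key}. Hence $b\in\partial_jM_1\subseteq[\cN]$.
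\end{proof}

\section{The remaining summands and $\cR$}\label{sec:R}

By \eqref{eq:Phi2} and Lemma \ref{le:basic}(c),(e), for $\xi,\eta\in M$ we have
\begin{equation}\label{eq:relation}
\partial_1\xi+\partial_2\eta\in M_0\iff(N\xi,N\eta)=(x_2z,x_1z)\text{ for some }z\in\cR'.
\end{equation}
Every $z\in\cR'$ arises in this way, and it determines $\xi$ and $\eta$ modulo $M_1$. As $\xi$ and $\eta$ vary with $z$ fixed, $\partial_1\xi+\partial_2\eta$ runs through one coset of $[\cN]$. This defines a linear map
\[
\theta:\cR'\to M_0/[\cN]=k_nF/\cN.
\]

\begin{proposition}\label{prop:theta}
Multiplication by $2$ induces an injection
\[
k_nF/\cN\hookrightarrow K_n^M(F)/NK_n^M(K),
\]
and this injection sends $\theta(z)$ to $\{-1\}z$. In particular $\ker\theta=\cR$.
\end{proposition}

\begin{proof}
The map is well defined because $4f$ and $2N_i\zeta$ are the norms from $K$ of $f$ and $\zeta$. Suppose $2f=N\xi$ in $K_n^M(F)$. By Lemma \ref{le:basic}(d) we can write $\xi=\zeta_1+\zeta_2+\zeta_3+2\xi'$ with $\zeta_i\in K_n^M(K_i)$. Then $f-\sum_iN_i\zeta_i-N\xi'$ is $2$-torsion. The $2$-torsion of $K_n^M(F)$ is $\{-1\}K_{n-1}^M(F)$: it is the image of $H^{n-1,n}(\Spec F)$ under the integral Bockstein map, and $H^{n-1,n}=H^{0,1}\cdot k_{n-1}F$ by \cite{V}. As $\rho\,k_{n-1}F\subseteq\cN$, the class of $f$ lies in $\cN$. This proves injectivity.

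Now let $z\in\cR'$, and use the same letter for a lift to $K^M_{n-1}(F)$. Put $\zeta_i=\{\sqrt{a_i}\}z\in K_n^M(K_i)$. Modulo $2$ we have $x_jN_i\zeta_i=(x_ix_j+x_j^2)z=0$. Since $2K_n^M(K_i)$ consists of norms from $K$, Lemma \ref{le:basic}(b) gives
\begin{equation}\label{eq:fi}
\{\sqrt{a_i}\}z=f_i+N_{K/K_i}\xi_i,\qquad f_i\in K_n^M(F),\quad\xi_i\in K_n^M(K).
\end{equation}
Taking norms, $\{-a_i\}z=2f_i+N\xi_i$. With $f=f_1+f_2-f_3$ we obtain
\[
\{-1\}z=2f+N(\xi_1+\xi_2-\xi_3).
\]
It remains to show that $\theta(z)$ is the class of $f$. In $M$, put $\xi=\xi_1+\xi_3$ and $\eta=\xi_2+\xi_3$, so that $(N\xi,N\eta)=(x_2z,x_1z)$. Restricting the three equations \eqref{eq:fi} to $K$ and adding them gives $\sum_i\partial_i\xi_i=[f]$. Since $\partial_3=\partial_1+\partial_2+\nu$, we get $\partial_1\xi+\partial_2\eta=[f]+\nu\xi_3\in[f]+[\cN]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:types} and \ref{th:mult}]
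We verify the hypothesis of Proposition \ref{prop:criterion} and identify the spaces listed there. We have $M_\nu=N^{-1}(I)$ and $M_1\subseteq M^\flat$. By Lemmas \ref{le:basic}(c) and \ref{le:key}, the norm induces an isomorphism
\[
\sU\simeq(T\cap I)/(T_1+T_2+T_3).
\]
Under this isomorphism, $\sQ$ consists of the classes of the pairs $(x_2z,x_1z)$ with $z\in\cR$. Indeed, an element of $\sQ$ has representatives with $\partial_1\xi+\partial_2\eta=0$, and then \eqref{eq:relation} provides $z\in\ker\theta=\cR$. Conversely, $z\in\cR$ gives a pair with $\partial_1\xi+\partial_2\eta\in[\cN]\subseteq\sB$.

If $z\in\cR_i$, then $x_1z,x_2z\in T_i$, so the corresponding $\xi$ and $\eta$ lie in $M^\flat$. Thus $\partial_1\xi+\partial_2\eta\in\sB\cap M_0=[\cN]$. This shows that $\cR_i\subseteq\cR$ and that $\cR_i$ maps to zero in $\sQ$.

Suppose that $z,z'\in\cR$ and
\[
x_2z+x_1z'\in T_1+T_2+T_3=x_2(\cR_1+\cR_3)+x_1\cR_2.
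\]
We claim that $z,z'\in\sum_i\cR_i$. After changing $z$ and $z'$ by elements of $\sum_i\cR_i$, we may assume $x_2z=x_1z'$. By Lemma \ref{le:basic}(a), this element of $T$ equals $x_1h=x_2h$ for some $h$. Then $h\in\cR_3$, $z+h\in\cR_2$ and $z'+h\in\cR_1$, which proves the claim. It follows that $\pi$ is injective, and that
\[
\sQ\simeq\cR/(\cR_1+\cR_2+\cR_3),\qquad\coker\pi\simeq(T\cap I)/(x_1\cR+x_2\cR).
\]
Propositions \ref{prop:criterion} and \ref{prop:unexceptional} now give Theorem \ref{th:types} and every multiplicity except that of $\F$.

For the last multiplicity, put $U=\partial_1M_\nu+\partial_2M_\nu$ and consider the filtration
\[
U\ \subseteq\ U+M_0\ \subseteq\ M^G\cap M_1\ \subseteq\ M^G.
\]
By \eqref{eq:relation}, the first quotient is $M_0/(M_0\cap U)=\coker\theta$. By Proposition \ref{prop:theta} this is isomorphic to $E_0$.

By Lemma \ref{le:basic}(d),(e), the relation $\Phi(\gamma)=\Psi(f,g)$ defines an isomorphism $M_1/M_0\simeq Z/\Delta$. Under it, $\gamma$ is fixed exactly when $f,g\in I$. By \eqref{eq:Phi2}, the image of $U$ corresponds to the image of $(T\cap I)^{\oplus2}$. So the second quotient is $E_1$.

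The third quotient is $N(M^G)$. This equals $E_2$ by Proposition \ref{prop:solve} with $f=g=0$.
\end{proof}

\begin{corollary}\label{cor:ring}
Suppose that $-1\in N_{K/F}(K^\times)$, as happens when $F$ contains a primitive eighth root of unity. Then $\cS=\cS'$, $\cR=\cR'$, $E_0\simeq k_nF/\cN$ and $E_2=T_0$. Consequently the ring $k_*F$ and the classes $x_1,x_2$ determine every module $k_nK$.
\end{corollary}

\begin{proof}
By the projection formula, $\{-1\}$ kills $\Br^n(K/F)$ and every class $\{-1\}z$ is a norm from $K$. This gives the four assertions. For the conclusion, note that $\cN$ is the sum of the annihilators of the $x_i$ in $k_nF$.
\end{proof}

\section{Some realizability results}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{th:real}]
Consider absolute Galois groups $\Gamma$ of fields of characteristic $0$, equipped with a homomorphism to $G$. Put $h^m(\Gamma)=H^m(\Gamma,\F[G])$. If $\Gamma\to G$ is onto, Shapiro's lemma identifies this module with $k_mK$ for the corresponding extension $K/F$.

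The class of such $\Gamma$ is closed under finite free profinite products \cite{Koe}, and $h^m$ takes free products to direct sums for $m\geq2$. A free factor $\hat\Z*\hat\Z$ mapping onto $G$ ensures surjectivity and contributes nothing in these degrees. It therefore suffices to realize the summands one at a time.

The group $\hat\Z^n$ is the absolute Galois group of $\mathbb{C}((t_1))\cdots((t_n))$. If it has image $H\subseteq G$, then $h^n=\F[G/H]$. This realizes the first five modules.

For the other four we first apply Theorem \ref{th:mult} in degree $1$. In each case the Kurosh subgroup theorem describes the kernel of $\Gamma\to G$.
\begin{itemize}
\item Let $\Gamma=\hat\Z*\hat\Z$ map onto $G$. The kernel is free of rank $5$. Here $k_2F=0$ and norms are surjective, so $\cR\neq0$. Thus $h^1=\Omega^{-2}$.
\item Let $\Gamma=\hat\Z*\Z/2$, with generators mapping to $\tau_2$ and $\tau_1$. The kernel is free of rank $3$. Here $T\cap I=\langle x_1\rangle$ and $\cR=0$. Thus $h^1=\Omega^{-1}$.
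\item Let $\Gamma=\Z/2*\Z/2*\Z/2$, with generators mapping to $\tau_1,\tau_2,\tau_3$. The kernel is free of rank $3$. Here $\cS=k_2F$ and $T=0$, so $V/A=k_1F/I\neq0$. Thus $h^1=\Omega^1$.
\item Let $\Gamma=\hat\Z^2*\hat\Z^2$, with the same surjection onto $G$ on both factors. The kernel is the free product of two copies of $\hat\Z^2$ and a free group of rank $3$. Here $T=0$, $\cR=0$, and $\cS$ is the diagonal in $k_2F=\F^2$. The spaces $B_i/I$ are then the three lines in the plane $k_1F/I$. Thus $h^1=\Omega^2\oplus\F^2$.
\end{itemize}
In the first three cases $h^m=0$ for $m\geq2$. In the fourth, $h^2=\F^2$ and $h^m=0$ for $m\geq3$. Replacing $K/F$ by $K((t))/F((t))$ replaces $h^m$ by $h^m\oplus h^{m-1}$. After $n-1$ such steps, $h^n$ is $\Omega^{-2}$, $\Omega^{-1}$, $\Omega^1$ and $\Omega^2\oplus\F^{2n}$, respectively.
\end{proof}

We close by showing that the terms involving $\{-1\}$ in $\cR$ and $\cS$ cannot be replaced by their ring-theoretic approximations.

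\begin{example}\label{ex:R}
Take $F=\Q$, $a_1=13$, $a_2=17$ and $n=1$. This is the classical counterexample to the Hasse norm principle \cite[Exercise 5]{CF}. We have $x_1^2=x_1x_2=x_2^2=0$, so $\cR'=k_0\Q$.

We first recall why $\{5\}\notin\cN$. Let $\chi(f)$ be the product of the Hilbert symbols $(17,f)_v$ over the places $v$ that split in $K_1$. This character kills norms from $K_2$ and from $K_3$. By reciprocity, $\chi(f)$ is also the product over the remaining places. At each of these, one of $17$ and $221$ is a local square, so $\chi$ kills norms from $K_1$ as well. The algebra $(17,5)$ ramifies exactly at $5$ and $17$, and of these only $17$ splits in $K_1$. Hence $\chi(5)=-1$.

Next we claim that in \eqref{eq:fi}, with $z=1$, we may take $f_1=f_3=0$ and $f_2=\{5\}$. This amounts to the splitting of
\[
(17,\sqrt{13})\text{ over }K_1,\qquad(13,5\sqrt{17})\text{ over }K_2,\qquad(13,\sqrt{221})\text{ over }K_3.
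\]
For the first algebra, $17$ is a square at the places above $2$ and $13$, and $\sqrt{13}\equiv\pm8$ is a square modulo $17$. For the second, $13$ is a square at the places above $5$ and $17$, and $5\sqrt{17}\equiv\pm10$ is a square modulo $13$. For the third, the places above $13$ and $17$ split in $K$. At all other finite places $K/K_i$ is unramified and the second entry is a unit, and the real places split. This proves the claim.

Thus $\theta(1)$ is the nonzero class of $\{5\}$. So $\cR=0\neq\cR'$, and $-1\in25\cdot N_{K/\Q}(K^\times)$. By Theorem \ref{th:mult}, $K^\times/K^{\times2}$ has two summands $\Omega^{-1}$ and no summand $\Omega^{-2}$. This realizes the exceptional summand $\Omega^{-1}\oplus\Omega^{-1}$ of \cite{CMSS}.
\end{example}

\begin{example}\label{ex:S}
Keep $a_1=13$ and $a_2=17$, and take $n=2$. Over $\Q(t)$ let
\[
w=\{13,t^2-221\}=\{17,t^2-221\},
\]
and let $\varphi=\langle1\rangle\perp\varphi'$ be the norm form of this quaternion algebra. Let $F$ be the function field over $\Q(t)$ of the form $q=\langle221\rangle\perp\varphi'$. Since $\Q$ is algebraically closed in $F$, the extension $K=F(\sqrt{13},\sqrt{17})$ is biquadratic. We have $\cS'=0$, and we will show that $\cS\neq0$.

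Because $q_F$ is isotropic, $w_F$ is split by $F(\sqrt{221})$. So $w_F\in T_0$, and $w_F=2\alpha$ for some $\alpha\in\Br(K/F)$. By Example \ref{ex:R}, the space $\cS$ contains $\{-1\}\alpha=\{25\}\alpha=\{5\}w_F$.

Suppose that this class vanishes. Put $r=\sqrt{221}$ and $L=\Q(r)$. We claim that $\{5f\}w=0$ over $\Q(t)$ for some norm $f$ from $L(t)$. If the Pfister form $\varphi\perp-5\varphi$ is isotropic over $\Q(t)$, take $f=1$. Otherwise, since it becomes hyperbolic over $F$, it contains $q$ by the subform theorem \cite[Ch.~X]{Lam}. Cancelling $\varphi'$ gives $221=y^2-5\varphi(v)$ for some $y$ and $v$, and $f=y^2-221$ works.

We have $\{t^2-221\}w=\rho w=0$. So we may assume that $f$ is the product of a norm from $L$ and of distinct monic irreducible polynomials $p\neq t^2-221$, each of which factors over $L$ as $p_1\overline{p_1}$. Let $u$ be a root of $p_1$. The residue of $\{5f\}w$ at $p$ gives $\{13,u^2-221\}=0$ over $L(u)$. Taking the norm to $L$, we find $\{13,p_1(r)\}=\{13,p_1(-r)\}$. Since $p(r)=p_1(r)\overline{p_1(-r)}$, it follows that
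\[
\{13,p(r)\}=\{13,N_{L/\Q}(p_1(r))\}\quad\text{in }k_2L.
\]
The residue at $t^2-221$ therefore shows that $\{13,5e\}$ vanishes over $L$ for some $e\in N_{L/\Q}(L^\times)$. By Lemma \ref{le:basic}(a) over $\Q$, we have $x_1\{5e\}=x_1h$ with $x_2h=0$. Then $\{5\}=(\{5e\}+h)+h+\{e\}$ is a sum of norms from the three quadratic subfields of $\Q(\sqrt{13},\sqrt{17})$. This contradicts Example \ref{ex:R}. Hence $\cS\neq\cS'$.
\end{example}

\end{document}
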